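\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\iI}{\mathscr J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tX}{\widetilde X}
\newcommand{\tm}{\widetilde m}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

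\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pn}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{poly}}
\newtheorem*{introB}{Theorem \ref{degree}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Multiplicities of jumping numbers at arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pande proved that the multiplicity of $c+n$ as a jumping number, along an irreducible component of a subscheme of a smooth variety, is a polynomial in $n$. We prove this at every point of a subscheme of a normal pair, and separately for the contribution of each set of divisorial valuations. We determine the degree and the leading coefficient of the polynomial and locate the smallest jumping number in each class modulo $\ZZ$, answering two questions of Pande. Finally, we show that polynomiality at arbitrary points fails for the multiplier ideals of de Fernex and Hacon.
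\end{abstract}

\maketitle

\section{Introduction}

Consider a closed subscheme $Z$, with ideal $\fa\neq0$, of a smooth variety $X$ in characteristic zero. The multiplier ideals $\iI(\fa^t)$ decrease as $t$ grows, and $t$ is a \emph{jumping number} when the sheaf
\[
\cG(t)=\iI(\fa^{t-\varepsilon})/\iI(\fa^t),\qquad 0<\varepsilon\ll1,
\]
is non-zero. At the generic point of an irreducible component of $Z$ this sheaf has finite length. That length is the \emph{multiplicity} $m(t)$ of Ein, Lazarsfeld, Smith and Varolin \cite{ELSV}.

On surfaces the multiplicities were computed in \cite{GM} and \cite{AADG17}. In any dimension, Pande \cite[Theorem 3.3]{Pan} proved that $m(c+n)$ is a polynomial in $n\in\NN$, of degree less than the codimension $h$ of the component. Moreover, the degree equals $h-1$ exactly when a Rees valuation contributes $c+h-1$ in the sense of Smith and Thompson \cite{ST}; see \cite[Theorem 4.2]{Pan}. \`Alvarez Montaner and N\'u\~nez-Betancourt \cite{AN} proved that the generating series of the multiplicities is rational for ideals of finite colength on normal varieties. Two problems are left open in \cite[Questions 4.13 and 4.14]{Pan}. The first is to characterize, if possible through contribution by divisors, the classes $c+\NN$ of a given degree $j\le h-2$. The second is to find the smallest jumping number in a class.

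In this paper we remove the restriction to components and to smooth varieties, and we answer both questions. We allow $X$ to be any normal variety with a $\QQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\QQ$-Cartier. For an arbitrary point $x$ of the scheme $Z$, put
\begin{equation}\label{mx}
m_x(t)=\lambda\big(H^0_{\fm_x}(\cG(t)_x)\big),
\end{equation}
where $\lambda$ denotes length. This is the usual multiplicity at the generic point of a component. In general it is positive exactly at the associated points of $\cG(t)$. We also attach to each set $S$ of divisorial valuations centered at $x$ its \emph{contribution} $m_S(t)$ to $m_x(t)$ (Definition~\ref{contribution}). Its positivity recovers contribution by prime divisors \cite{ST} and by reduced divisors \cite{Tuc}. Our first main theorem is

\begin{introA}
Let $x$ be any point of $Z$ and let $c>0$. Then $m_x(c+n)$ is a polynomial function of $n\in\NN$, of degree less than the analytic spread of $\fa$ at $x$. The same is true of $m_S(c+n)$ for every set $S$ of divisorial valuations centered at $x$.
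\end{introA}

The proof in \cite{Pan} writes the multiplicity as an Euler characteristic on a divisor in a log resolution. In our generality, the line bundle on that divisor may have higher cohomology. We work instead with direct images on the normalized blow-up $\tX$ of $\fa$, where the vanishing theorem of Koll\'ar, Ambro and Fujino applies. Pande already pushes forward to $\tX$ when treating a Rees valuation. The idea of regarding $\bigoplus_n\cG(c+n)$ as a sheaf on the normal cone is due to Dimca, Maisonobe and Saito \cite{DMS}.

On $\tX$ the ideal $\fa$ becomes locally principal. Formula \eqref{mx}, applied on $\tX$, gives a multiplicity $\tm_y(c)$ at each point $y$ of the fiber over $x$. These numbers control the growth of $m_x(c+n)$.

\begin{introB}
The degree of $m_x(c+n)$ is the largest dimension $j$ of a point $y$ of the fiber with $\tm_y(c)>0$, and its leading coefficient is
\[
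\frac1{j!}\sum_{\dim y=j}\tm_y(c)\deg y .
\]
For any $y$ in the fiber, $\tm_y(c)>0$ if and only if the valuations centered at $y$ contribute the jumping number $c+\dim y$. Finitely many simplices of such valuations, of dimension at most $h-1-\dim y$, then suffice. Here $h$ is the codimension of $x$.
\end{introB}

When $\dim y=h-1$, the only valuation centered at $y$ is a Rees valuation, and we recover Pande's criterion. The other points $y$ are not generic points of components of the exceptional divisor. Thus \eqref{mx} is needed to state the answer even in the original setting. In that setting, Theorem~\ref{numerical} turns the criterion into a numerical test on individual prime divisors. Theorem~\ref{sharp} shows that the bounds $c+\dim y$ and $h-1-\dim y$ are optimal in every degree.

For the second question, Theorem~\ref{first} shows that the first jumping number in the class of $c\in(0,1]$ is $c+i$, where $i$ is the least number of general elements of $\fa$ by which one must cut $X$ to make $c$ a jumping number. We also show that the coefficients of $n^{h-1}$ add up to the $j$-multiplicity divided by $(h-1)!$ (Corollary~\ref{jmult}).

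Finally, in Section~\ref{noboundary} we ask whether the divisor $\Delta$ can be dropped by using the multiplier ideals of de Fernex and Hacon. It can at components, but not at arbitrary points: we give counterexamples of dimension four (Theorem~\ref{counter}).

\section{Review of Multiplier Ideals and Vanishing Theorems}

The ground field $k$ is algebraically closed of characteristic zero. Points are scheme-theoretic points, and $0\in\NN$.

\subsection{Multiplier Ideals and Valuations}
A \emph{pair} $(X,\Delta)$ consists of a normal variety and a $\QQ$-divisor, not necessarily effective, such that $K_X+\Delta$ is $\QQ$-Cartier. Let $\fa\subset\cO_X$ be a non-zero ideal. A \emph{log resolution} is a projective birational morphism $\mu\colon Y\to X$, with $Y$ smooth, such that
\[
\fa\cO_Y=\cO_Y(-F),\qquad K_Y+\Delta_Y=\mu^*(K_X+\Delta),
\]
and $\Supp F\cup\Supp\Delta_Y$ has simple normal crossings. For $t>0$ put
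\[
\Theta_t=\Delta_Y+tF,\qquad \iI(t)=\iI(X,\Delta,\fa^t)=\mu_*\cO_Y(-\fl{\Theta_t}),\qquad \cG(t)=\iI(t-\varepsilon)/\iI(t).
\]
The fractional ideal $\iI(t)$ does not depend on $Y$; see \cite[Chapter 9]{Laz}. The \emph{jumping divisor} $E^t=\fl{\Theta_t}-\fl{\Theta_{t-\varepsilon}}$ is the sum of the components of $F$ with integer coefficient in $\Theta_t$. It depends only on $t$ modulo $\ZZ$. We write
\[
\cM_t=\cO_Y(E^t-\fl{\Theta_t}),\qquad\text{so that}\quad \mu_*\cM_t=\iI(t-\varepsilon).
\]

A \emph{valuation} will always mean $v=\ord_E$ for a prime divisor $E$ over $X$. Its \emph{center} on a model is the image of the generic point of $E$. Let $A(v)$ be its log discrepancy with respect to $(X,\Delta)$. For a rational function $g$, set
\[
w_{g,t}(v)=v(g)+A(v)-t\,v(\fa).
\]
This is a weight function of the kind studied in \cite{MN}.

A \emph{stratum} of $F$ is an irreducible component of an intersection of $e+1$ components of $F$, for some $e\ge0$. The valuations that are monomial in these components at the generic point of the stratum, with non-negative weights, form a \emph{simplex of dimension $e$}. Let $\Lambda^t$ be the union of the simplices given by the strata of $E^t$. The simple normal crossing pair $(Y,E^t+\{\Theta_t\})$ is log canonical, and $\Lambda^t$ is its set of valuations of log discrepancy zero.

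Suppose that $g\ne0$ is a section of $\cM_t$ on an open set $U$, with divisor of zeros $D_g=\dv(g)+E^t-\fl{\Theta_t}$. For $v$ centered in $U$ we have $w_{g,t}(v)=v(D_g)+A_{Y,E^t+\{\Theta_t\}}(v)$. Hence $w_{g,t}(v)\ge0$, and
\begin{equation}\label{zeroset}
w_{g,t}(v)=0\iff v\in\Lambda^t\text{ and the center of $v$ is not in }\Supp D_g .
\end{equation}

\subsection{Vanishing Theorems and Hilbert Functions}
We use two vanishing theorems. They are usually stated over $\mathbb C$, and they hold over $k$ by flat base change.

\begin{thm}[Kawamata--Viehweg; see {\cite[Section 9.1]{Laz}}]\label{KV}
Let $\mu\colon Y\to X$ be a projective morphism with $Y$ smooth. Let $B$ be a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $L$ is a Cartier divisor and $L-(K_Y+B)$ is $\mu$-nef and $\mu$-big, then $R^p\mu_*\cO_Y(L)=0$ for $p>0$.
\end{thm}

In particular, $R^p\mu_*\cO_Y(-\fl{\Theta_t})=0$ for $p>0$ on a log resolution. This is \emph{local vanishing}.

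\begin{thm}[Koll\'ar \cite{Kol}, Ambro \cite{Amb}, Fujino {\cite[Theorem 6.3]{Fuj}}]\label{AF}
Let $Y\xrightarrow{\pi}X'\xrightarrow{\nu}X$ be projective morphisms of varieties with $Y$ smooth. Let $B$ be an $\RR$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. Suppose that $L$ is a Cartier divisor with $L-(K_Y+B)\sim_\RR\pi^*H$ for a $\nu$-ample $\RR$-Cartier divisor $H$. Then $R^p\nu_*\big(\pi_*\cO_Y(L)\big)=0$ for $p>0$.
\end{thm}

We also need the classical method of hyperplane sections, in the following form. Let $P$ be a projective scheme over a field $\kappa\supset k$. Let $\cO(1)$ be an ample line bundle generated by a finite-dimensional $k$-vector space of sections. For $y\in P$, write $\dim y$ and $\deg y$ for the dimension and degree over $\kappa$ of its closure. Given a coherent sheaf $\cF$, choose successively general sections $f_1,f_2,\dots$ in that vector space, and put
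\[
\cF_0=\cF,\qquad \cF_{i+1}=\operatorname{coker}\big(f_{i+1}\colon\cF_i\to\cF_i(1)\big).
\]

\begin{lem}\label{hilbert}
Suppose that $H^p(P,\cF(n))=0$ for all $p>0$ and $n\ge0$. Then
\[
h^0(\cF(n))=\sum_{i\ge0}h^0(\cF_i)\binom ni\quad(n\ge0),\qquad
h^0(\cF_i)\ge\sum_{\dim y=i}\lambda\big(H^0_{\fm_y}(\cF_y)\big)\deg y .
\]
The inequality is an equality for $i\ge\dim\Supp\cF$.
\end{lem}

\begin{proof}
The section $f_{i+1}$ avoids the associated points of $\cF_i$, so $0\to\cF_i\to\cF_i(1)\to\cF_{i+1}\to0$ is exact. By induction, every $\cF_i$ satisfies the vanishing hypothesis. Thus $h^0(\cF_i(n))$ is the $i$-th forward difference of $h^0(\cF(n))$, and the first formula is Newton's interpolation formula.

Let $\cF'\subset\cF$ be the largest subsheaf whose support has dimension at most $i$. Its stalk at a point $y$ of dimension $i$ is $H^0_{\fm_y}(\cF_y)$. General sections also form a regular sequence on $\cF'$ and on $\cF/\cF'$, so $\cF'_i$ injects into $\cF_i$. The sheaf $\cF'_i$ has finite support, and $h^0(\cF'_i)$ is the $i$-th difference of the Hilbert polynomial of $\cF'$. This difference equals $\sum_{\dim y=i}\lambda(\cF'_y)\deg y$. For $i\ge\dim\Supp\cF$ we have $\cF'=\cF$.
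\end{proof}

\section{The Polynomial Nature of Contributions}

In this section we define the contribution of a set of valuations and prove Theorem~\ref{poly}.

\begin{notation}\label{setup}
Fix a pair $(X,\Delta)$, a non-zero ideal $\fa$ defining $Z$, and a point $x\in Z$ of codimension $h$ with residue field $\kappa$. All statements are local at $x$, so we take $X$ affine. Let $\nu\colon\tX\to X$ be the normalized blow-up of $\fa$, and write $\cO(1)=\fa\cO_{\tX}=\cO_{\tX}(-\widetilde F)$. Every log resolution factors as
\[
\mu\colon Y\xrightarrow{\ \pi\ }\tX\xrightarrow{\ \nu\ }X .
\]
The fiber $P=\tX\times_X\Spec\kappa$ is projective over $\kappa$. Its dimension is $\ell-1$, where $\ell\le h$ is the analytic spread of $\fa$ at $x$. For a point $y$ of $X$ or of $\tX$, let $V_y$ be the set of valuations with center $y$.
\end{notation}

\begin{dfn}\label{contribution}
Let $S$ be any set of valuations $v$ with $v(\fa)>0$, and let $X'$ be $X$, $\tX$ or a log resolution. The sections of the sheaf $\iI_S^{X'}(t)$ on an open set $U\subset X'$ are the rational functions $g$ such that, for all $v$ centered in $U$,
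\[
w_{g,t}(v)\ge0\quad\text{if }v\in S,\qquad\qquad w_{g,t}(v)>0\quad\text{if }v\notin S .
\]
If $S\subset V_x$, the \emph{contribution} of $S$ to $t$ is
\[
m_S(t)=\lambda\big(\iI^X_S(t)_x/\iI^X_\emptyset(t)_x\big).
\]
We say that $S$ \emph{contributes} $t$ if $m_S(t)>0$.
\end{dfn}

The definition involves no choice of resolution, and the sheaves $\iI_S^{X'}(t)$ are compatible with push-forward. A valuative formulation of contribution was suggested for smooth surfaces in \cite[Section 3]{Tuc}.

\begin{thm}\label{poly}
Let $S\subset V_x$ and $c>0$. There are non-negative integers $s_0,\dots,s_{\ell-1}$ such that
\[
m_S(c+n)=\sum_{i=0}^{\ell-1}s_i\binom ni\qquad\text{for all }n\in\NN .
\]
Moreover $m_{V_x}=m_x$, so the same holds for $m_x(c+n)$.
\end{thm}

We need two lemmas. The first replaces an arbitrary set of valuations by a reduced divisor.

\begin{lem}\label{divisor}
Fix $S$ as in Definition~\ref{contribution} and $c>0$, and let $t$ range over $c+\NN$.
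\begin{enumerate}
\item On any log resolution $Y$ we have $\iI_S^Y(t)=\mathcal I_\Sigma\cdot\cM_t$. Here $\Sigma$ is the reduced union of those strata whose generic point is the center of a valuation in $\Lambda^c\setminus S$.
\item There are a log resolution $Y$ and a reduced divisor $G\le E^c$, both independent of $t$, such that $\iI_S^{\tX}(t)=\pi_*\cO_Y(G-\fl{\Theta_t})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a prime divisor on $Y$, with coefficient $\theta$ in $\Theta_t$. The condition $w_{g,t}(\ord_E)>0$ means $\ord_E(g)\ge\fl\theta$. The condition $w_{g,t}(\ord_E)\ge0$ means the same if $\theta\notin\ZZ$, and it means $\ord_E(g)\ge\theta-1$ otherwise. So the conditions at the prime divisors of $Y$ alone define the sheaf $\cO_Y(G_Y-\fl{\Theta_t})\subset\cM_t$, where $G_Y$ is the sum of the components of $E^c$ that belong to $S$. By \eqref{zeroset}, a section of $\cM_t$ satisfies all the conditions precisely when it vanishes on $\Sigma$. This proves (1).

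For (2), start with any $Y$. Choose finitely many valuations in $\Lambda^c\setminus S$ whose centers include all generic points of $\Sigma$. Let $\sigma\colon Y'\to Y$ be a log resolution on which they appear as divisors, and let $\Theta'_t$ be the analogue of $\Theta_t$ on $Y'$. A function satisfying the conditions at the prime divisors of $\sigma^{-1}(U)$ is a section of $\cM_t$ on $U$ that vanishes on $\Sigma$. By (1), it satisfies all the conditions. Thus $\iI_S^Y(t)=\sigma_*\cO_{Y'}(G_{Y'}-\fl{\Theta'_t})$, and we take $Y'$ and $G_{Y'}$.
\end{proof}

\begin{rem}\label{cases}
By (1), all our sheaves are coherent and $\iI_\emptyset^X(t)=\iI(t)$. If $S$ consists of all $v$ with $v(\fa)>0$, then $\iI_S^X(t)=\iI(t-\varepsilon)$. If $S$ is the union of the simplices of a reduced divisor $G\le E^t$, then $\Sigma=E^t-G$ and $\iI^X_S(t)=\mu_*\cO_Y(G-\fl{\Theta_t})$. Following \cite{ST} and \cite{Tuc}, one says that $G$ \emph{contributes} $t$ at $x$ if this sheaf differs from $\iI(t)$ at $x$. In particular, a single valuation contributes $t$ in our sense exactly when it does in the sense of \cite{ST}. For contribution by divisors in higher dimension, see also \cite{BD} and \cite{BV}.
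\end{rem}

\begin{lem}\label{torsion}
Let $X'$ be $X$ or $\tX$, and let $y\in X'$. Then
\[
H^0_{\fm_y}\big(\iI_S^{X'}(t)_y/\iI_\emptyset^{X'}(t)_y\big)=\iI^{X'}_{S\cap V_y}(t)_y/\iI_\emptyset^{X'}(t)_y .
\]
\end{lem}

\begin{proof}
Let $g\neq0$ be a section of $\iI_S^{X'}(t)$ on a neighborhood $U$ of $y$. The valuations centered in $U$ with $w_{g,t}(v)=0$ belong to $S$. By \eqref{zeroset} they have only finitely many centers. The closure of this finite set is the support of the class of $g$ modulo $\iI^{X'}_\emptyset(t)$. Shrink $U$ so that each of these centers specializes to $y$. The class of $g$ at $y$ is then $\fm_y$-torsion if and only if every one of the centers equals $y$. This says that $g\in\iI^{X'}_{S\cap V_y}(t)_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Choose $Y$ and $G$ as in Lemma~\ref{divisor}(2), and let $t=c+n$. The divisor $B=G+\{\Theta_t\}$ has simple normal crossing support. Its coefficients lie in $[0,1]$, because $G\le E^c$. We have
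\[
(G-\fl{\Theta_t})-(K_Y+B)=-K_Y-\Theta_t=\pi^*\big(-\nu^*(K_X+\Delta)-t\widetilde F\big).
\]
The divisor in the last parentheses is $\nu$-ample, since $t>0$. Theorem~\ref{AF} therefore gives
\begin{equation}\label{acyclic}
R^p\nu_*\iI_S^{\tX}(c+n)=0\qquad(p>0,\ n\ge0).
\end{equation}
The projection formula gives $\iI_S^{\tX}(c+n)=\iI_S^{\tX}(c)\otimes\cO(n)$. Both statements also apply to the empty set.

Now consider the quotient $\iI_S^{\tX}(c)/\iI_\emptyset^{\tX}(c)$. A function vanishing at $x$ has positive value at every $v\in S$, so it annihilates this quotient. After base change to $\Spec\cO_{X,x}$, the quotient is thus a coherent sheaf on $P$, which we call $\cT_S$. The long exact sequence of direct images and \eqref{acyclic} give
\begin{equation}\label{key}
h^0(P,\cT_S(n))=m_S(c+n),\qquad H^p(P,\cT_S(n))=0\qquad(p>0,\ n\ge0).
\end{equation}
Since $\dim P=\ell-1$, the formula follows from Lemma~\ref{hilbert}. The equality $m_{V_x}=m_x$ is Lemma~\ref{torsion}, applied on $X$ to the set of all $v$ with $v(\fa)>0$.
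\end{proof}

\begin{Cor}
The Poincar\'e series $\sum_{t>0}m_x(t)T^t$ is a rational function of $T^{1/N}$ for some $N$. If $x$ is an associated point of $\cG(t)$, then it is an associated point of $\cG(t+1)$. The converse holds for $t>\ell-1$.
\end{Cor}

\begin{proof}
Only finitely many $c\in(0,1]$ have $E^c\ne0$, and they are rational. Each adds $T^c\sum_is_iT^i/(1-T)^{i+1}$ to the series. The function $\sum_is_i\binom ni$ is non-decreasing on $\NN$, and it is positive for $n\ge\ell-1$ unless all $s_i$ vanish.
\end{proof}

\begin{rem}
The proof applies to mixed multiplier ideals $\iI(\fa_1^{t_1}\cdots\fa_r^{t_r})$ with all $t_i>0$. One takes for $\tX$ the normalized blow-up of $\fa_1\cdots\fa_r$, where $-\sum t_i\widetilde F_i$ is relatively ample. As in \eqref{key}, $m_S(c_1+n_1,\dots,c_r+n_r)$ is then an Euler characteristic on $P$. Hence it is a polynomial on $\NN^r$ of total degree less than $h$. For ideals of finite colength on surfaces, compare \cite{AADG20}.
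\end{rem}

\begin{eg}
Away from components, it is essential to consider one jump at a time. Let $\fm=(u,z)\subset k[u,z]$ and $\fa=u^N\fm$, with $N\ge2$. Then $\iI(n)=u^{Nn}\fm^{n-1}$ for $n\ge1$, so
\[
H^0_\fm\big(\iI(n)/\iI(n+1)\big)\cong\fm^{\max(0,n-1-N)}/\fm^n .
\]
Its length is $\binom{n+1}2$ for $n\le N+1$ and is linear for large $n$. It is therefore not a polynomial.
\end{eg}

\section{Properties of the Multiplicity Polynomial}

We keep Notation~\ref{setup} and the sheaves $\cT_S$ of \eqref{key}. We first determine the degree of $m_x(c+n)$, then its first non-zero value, and then the sum of the coefficients of $n^{h-1}$.

\subsection{Criteria for the Degree}
Define $\widetilde\Delta$ by $K_{\tX}+\widetilde\Delta=\nu^*(K_X+\Delta)$. For $y\in P$, let $\tm_y(c)$ be the multiplicity \eqref{mx} at $y$ for the pair $(\tX,\widetilde\Delta)$ and the locally principal ideal $\fa\cO_{\tX}$. It depends only on $c$ modulo $\ZZ$. For given $c$, it is non-zero at only finitely many $y$. On a log resolution, let $G_y$ be the sum of the components of $E^c$ with center $y$.

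\begin{thm}\label{degree}
Fix $c>0$.
\begin{enumerate}
\item For $y\in P$ with $\dim y=j$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tm_y(c)>0$.
\item[(ii)] $V_y$ contributes $c+n$ for some $n\in\NN$.
\item[(iii)] $c+j$ is contributed by a finite union of simplices contained in $V_y$, each of dimension at most $h-1-j$.
\item[(iv)] On some (equivalently, every) log resolution, $G_y$ contributes $c+j$ at $x$.
\end{enumerate}
\item For all $n\in\NN$,
\[
m_x(c+n)\ \ge\ \sum_{y\in P}\tm_y(c)\,\deg y\,\binom n{\dim y}.
\]
The two sides are either both identically zero, or polynomials with the same degree and the same leading coefficient.
\end{enumerate}
\end{thm}

We begin with sets of valuations that have a single center. For $S=\{\ord_E\}$, the next statement extends \cite[Theorem 4.6]{Pan} from Rees valuations to every prime divisor that contributes a number in $c+\NN$.

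\begin{Pn}\label{pure}
Let $y\in P$ and $S\subset V_y$. Then either $m_S(c+n)=0$ for all $n$, or $m_S(c+n)$ has degree exactly $\dim y$ and is positive for all $n\ge\dim y$.
\end{Pn}

\begin{proof}
By Lemma~\ref{torsion}, the sheaf $\cT_S$ has no associated point other than $y$. If it is non-zero, its support is the closure of $y$. By \eqref{key} and Lemma~\ref{hilbert}, the coefficient of $\binom ni$ in $m_S(c+n)$ is then positive for $i=\dim y$ and zero for larger $i$. The other coefficients are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Two applications of Lemma~\ref{torsion} on $\tX$ give
\begin{equation}\label{local}
\tm_y(c)=\lambda\big((\cT_{V_y})_y\big)=\lambda\big(H^0_{\fm_y}((\cT_{V_x})_y)\big).
\end{equation}
Part (2) now follows from \eqref{key} and Lemma~\ref{hilbert}, with $\cF=\cT_{V_x}$.

The sheaf $\cT_{V_y}$ has no associated point other than $y$. So \eqref{local} and \eqref{key} show that (i) and (ii) both mean $\cT_{V_y}\ne0$.

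Assume (ii), put $t=c+j$, and fix any log resolution. By Proposition~\ref{pure}, there is a function $g\in\iI^X_{V_y}(t)_x\setminus\iI(t)_x$. Let $S$ be the set of valuations centered on $\Spec\cO_{X,x}$ at which $w_{g,t}$ vanishes. Then $S\subset V_y$, and $g$ shows that $S$ contributes $t$. A section that does not vanish along a stratum does not vanish along any larger stratum. By \eqref{zeroset}, $S$ is therefore a finite union of simplices. A simplex of dimension $e$ in $S$ comes from a stratum of dimension $\dim X-e-1$. This stratum dominates the closure of $y$ in $\tX$, which has dimension $\dim X-h+j$. Hence $e\le h-1-j$, which proves (iii).

On every log resolution we have $\iI^X_{V_y}(t)\subset\mu_*\cO_Y(G_y-\fl{\Theta_t})$. So (iii) implies (iv) on every log resolution.

Finally, assume (iv) on one log resolution. Then
\[
\pi_*\cO_Y(G_y-\fl{\Theta_t})\big/\pi_*\cO_Y(-\fl{\Theta_t})\neq0 .
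\]
This sheaf embeds in the direct image of a line bundle on $G_y$. Since $G_y$ is reduced and all its generic points map to $y$, the point $y$ is the unique associated point of the sheaf. The sheaf is also contained in $\iI^{\tX}_\emptyset(t-\varepsilon)/\iI^{\tX}_\emptyset(t)$. Thus $\tm_y(c)=\tm_y(t)>0$.
\end{proof}

\subsection{The Smallest Jumping Number in a Class}
Let $f_1,\dots,f_{\ell-1}$ be successively general $k$-linear combinations of generators of $\fa$. Let $X_i$ be the normalization of the closure of
\[
\{f_1=\dots=f_i=0\}\setminus Z ,
\]
so that $X_0=X$. The variety $X_i$ may be disconnected. On a log resolution, write $\dv(f_l)=F+H_l$ and $Y_i=H_1\cap\dots\cap H_i$. The $H_l$ move in a free linear system. By Bertini's theorem, $Y_i$ is smooth, is transverse to $\Supp F\cup\Supp\Delta_Y$, and maps birationally onto $X_i$.

Let $\Delta_i$ be the push-forward of $(\Delta_Y+iF)|_{Y_i}$ to $X_i$. By adjunction,
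\[
K_{Y_i}+(\Delta_Y+iF)|_{Y_i}\sim_\QQ\mu^*(K_X+\Delta)|_{Y_i},
\]
which is pulled back from $X_i$. So $(X_i,\Delta_i)$ is a pair, and $Y_i$ is a log resolution of it with boundary $(\Delta_Y+iF)|_{Y_i}$. Put
\[
m_x^{(i)}(c)=\sum_{x'\mapsto x}[\kappa(x'):\kappa]\;m_{x'}(c),
\]
where $x'$ runs over the points of $X_i$ above $x$, and $m_{x'}$ refers to $(X_i,\Delta_i)$ and $\fa\cO_{X_i}$.

For example, suppose that $X$ is smooth, $\Delta=0$, and $Z$ is supported at the closed point $x$. For $i\le h-2$, the variety $X_i$ is the isolated complete intersection singularity $f_1=\dots=f_i=0$, and $\Delta_i=0$. Then $m_x^{(i)}(c)$ is the ordinary multiplicity of $c$ for $\fa\cO_{X_i}$.

\begin{thm}\label{first}
For $c>0$ and $n\in\NN$,
\[
m_x(c+n)=\sum_{i=0}^{\ell-1}m_x^{(i)}(c)\binom ni .
\]
Consequently, for $c\in(0,1]$, the smallest $t\in c+\NN$ with $m_x(t)>0$ is $c+i$, where $i$ is the least index with $m^{(i)}_x(c)>0$. Its multiplicity is $m_x^{(i)}(c)$. The greatest such index is the degree of $m_x(c+n)$.
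\end{thm}

\begin{proof}
We work over $\Spec\cO_{X,x}$. Let $G$ be the sum of the components of $E^c$ with center $x$, and let $\cN=\cO_Y(G-\fl{\Theta_c})|_G$. A stratum of $E^c$ that does not map to $x$ lies in $E^c-G$. So $\Sigma=E^c-G$ in Lemma~\ref{divisor}(1) for $S=V_x$. Local vanishing for $\mu$ and for $\pi$ now gives
\begin{equation}\label{onG}
m_x(c)=h^0(G,\cN),\qquad \cT_{V_x}=\pi_*\cN .
\end{equation}

The jumping divisor on $Y_i$ is $E^c\cap Y_i$. Let $E$ be a component of $E^c-G$. Then $E\cap\mu^{-1}(x)$ is a proper closed subset of $E$, so by generality it contains no component of $E\cap Y_i$. The components of the jumping divisor on $Y_i$ that lie over $x$ are thus those of $G\cap Y_i$. Applying the first formula of \eqref{onG} on $X_i$, we get
\[
m_x^{(i)}(c)=h^0(\cN_i),\qquad\text{where }\cN_i=\cN(-iF)|_{G\cap Y_i}.
\]

There are exact sequences
\[
0\to\cN_i\xrightarrow{f_{i+1}}\cN_i(-F)\to\cN_{i+1}\to0 .
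\]
As a general section of $\cO(1)$, the element $f_{i+1}$ avoids the associated points of $R^1\pi_*\cN_i$. So $R^1\pi_*\cN_i\to(R^1\pi_*\cN_i)(1)$ is injective, and the sequence stays exact under $\pi_*$. By induction, $\pi_*\cN_i$ is the sheaf $\cF_i$ of Lemma~\ref{hilbert} for $\cF=\cT_{V_x}$. That lemma and \eqref{key} give the formula. The remaining assertions follow because the coefficients are non-negative.
\end{proof}

\subsection{Relation to the \texorpdfstring{$j$}{j}-multiplicity}
Following \cite{Pan}, call the coefficient $\rho_c$ of $n^{h-1}$ in $m_x(c+n)$ the \emph{Rees coefficient}. The \emph{$j$-multiplicity} of Achilles and Manaresi \cite{AM} is
\[
j_x(\fa)=\lim_{n\to\infty}\frac{(h-1)!}{n^{h-1}}\,\lambda\big(H^0_{\fm_x}(\fa_x^n/\fa_x^{n+1})\big).
\]
At a component of $Z$ it is the Hilbert--Samuel multiplicity, so the following extends \cite[Theorem 4.17]{Pan}.

\begin{Cor}\label{jmult}
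We have $\sum_{c\in(0,1]}\rho_c=j_x(\fa)/(h-1)!$.
\end{Cor}

\begin{proof}
A point $y\in P$ of dimension $h-1$ has codimension one in $\tX$, and so defines a Rees valuation $v_y$. We have $\tm_y(c)=1$ if $A(v_y)-c\,v_y(\fa)\in\ZZ$, and $\tm_y(c)=0$ otherwise. The first case occurs for exactly $v_y(\fa)$ values of $c\in(0,1]$. By Theorem~\ref{degree}(2),
\[
(h-1)!\sum_{c\in(0,1]}\rho_c=\sum_{\dim y=h-1}v_y(\fa)\deg y .
\]
By the associativity formula, $j_x(\fa)$ is the degree of the part of the exceptional cycle of the blow-up of $\fa_x$ that lies over $x$. The exceptional cycle is the push-forward of $\widetilde F$, so this degree equals the right-hand side.
\end{proof}

\section{Special Case: Components in a Smooth Variety}

We return to the setting of \cite{Pan}: $X$ is smooth, $\Delta=0$, and $x$ is the generic point of a component of $Z$. Here the degree can be read from intersection numbers on prime divisors. The method is the tie-breaking familiar from the minimal model program.

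Choose a log resolution that is an isomorphism outside $Z$, and work over $\Spec\cO_{X,x}$. Write $F=\sum a_lE_l$. Each $E_l$ is smooth and projective over $\kappa$. Since $X$ is smooth, there is a $\QQ$-divisor $D=\sum b_lE_l$ with $-D$ relatively ample. After perturbing $D$ and renumbering, we may assume that
\[
b_1/a_1<b_2/a_2<\cdots .
\]
Let $y_l\in P$ be the center of $E_l$. Let $\Phi_l$ be the fiber of $E_l$ over $y_l$, which is smooth and projective over $\kappa(y_l)$. For $E_l\le E^t$ put
\[
N_l(t)=\sum_{l'<l,\ E_{l'}\le E^t}E_{l'}-\fl{tF},\qquad
\chi_l(t)=\chi_{\kappa(y_l)}\big(\Phi_l,\,K_{\Phi_l}+N_l(t)|_{\Phi_l}\big).
\]

\begin{thm}\label{numerical}
For $c>0$ and $n\in\NN$,
\[
m_x(c+n)=\sum_{E_l\le E^c}\chi_\kappa\big(E_l,\,K_{E_l}+N_l(c+n)|_{E_l}\big).
\]
All summands and all numbers $\chi_l(c)$ are non-negative. The $l$-th summand vanishes identically if $\chi_l(c)=0$, and has degree exactly $\dim y_l$ otherwise. In particular, the degree of $m_x(c+n)$ is the maximum of $\dim y_l$ over all $E_l\le E^c$ with $\chi_l(c)>0$.
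\end{thm}

\begin{proof}
Let $t=c+n$. By \eqref{onG}, $m_x(t)=h^0(\cM_t|_{E^c})$. Adding the components of $E^c$ to $K_{Y/X}-\fl{tF}$ in increasing order gives a filtration of $\cM_t|_{E^c}$. By adjunction, its quotients are the line bundles $\cO_{E_l}(K_{E_l}+N_l(t))$.

For small rational $\delta>0$, let $\Theta'=tF+\delta\big(D-\frac{b_l}{a_l}F\big)$. Then $-\Theta'$ is relatively ample, $E_l$ does not occur in $\{\Theta'\}$, and
\[
N_l(t)=-\fl{\Theta'}=\{\Theta'\}-\Theta' .
\]
Theorem~\ref{KV} applies on $E_l$ and on $\Phi_l$, after extending the ground field. So neither the $l$-th quotient nor its restriction to $\Phi_l$ has higher cohomology. This proves the formula and the non-negativity.

The $l$-th summand is now $h^0$ of the $n$-th twist of $\pi_*\cO_{E_l}(K_{E_l}+N_l(c))$. This sheaf is torsion-free of rank $\chi_l(c)$ on the closure of $y_l$. The assertions about degrees follow.
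\end{proof}

For a Rees valuation, $\Phi_l$ is a point and $\chi_l(c)=1$. This is why the condition $E_l\le E^c$ alone suffices in top degree.

Next we show that the bounds in Theorem~\ref{degree} cannot be improved. Jumping numbers contributed by no prime divisor were first found for plane curves in \cite{ST}, and the following construction is modeled on that phenomenon.

\begin{thm}\label{sharp}
Let $0\le j\le h-1$. There are an ideal $\fa$ cosupported at the origin $x$ of $\mathbb A^h$ and a number $c\in(0,1)$ such that
\[
m_x(c+n)=\binom nj ,
\]
and no number $c+n$ is contributed by a finite union of simplices of dimension less than $h-1-j$. In particular, if $j\le h-2$, no prime divisor contributes any $c+n$.
\end{thm}

\begin{proof}
Let $d=h-j$, $R=k[u_1,\dots,u_d]$, $\fn=(u_1,\dots,u_d)$ and $\fc=(u_1\cdots u_d)+\fn^{d+1}$. On a log resolution $Y$ of $\fn\fc$, write $\fn\cO_Y=\cO_Y(-N)$ and $\fc\cO_Y=\cO_Y(-C)$. Choose an integer $q$ larger than every coefficient of $N$. Let $f$ be a general linear combination of the minimal monomial generators of $\fc^q$. Set
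\[
c=1/q,\qquad \fb=(f)+\fn\fc^q\subset R,\qquad \fa=\fb+(z_1,\dots,z_j)\subset R[z_1,\dots,z_j].
\]

\emph{Step 1: the multiplicity of $c+n$ for $\fb$ is $1$ for all $n$.}
We have $\dv(f)=qC+H$, where $H$ is smooth and transverse to $N$. Hence
\[
\fb\cO_Y=\cO_Y(-qC)\cdot I,\qquad I=\cO_Y(-H)+\cO_Y(-N).
\]
Locally along $H$, the ideal $I$ has the form $(\xi_0,\xi_1^{e_1}\cdots\xi_r^{e_r})$ in suitable coordinates, with all $e_i<q$. We principalize it by treating the components of $N$ in turn. For a component with coefficient $e$, we blow up its intersection with the strict transform of $H$, and repeat this $e-1$ more times with the newest exceptional divisor. The ideal $I$ has orders $1,2,\dots,e$ along the new divisors.

We obtain a log resolution of $\fb$ on which the order of $\fb$ along each new divisor is not divisible by $q$. So $E^c$ consists of the strict transforms of the components of $C$. Along these, $f$ has smaller order than $\fn\fc^q$. Their centers on the blow-up of $\fb$ are therefore closed points. By Theorem~\ref{degree}, the multiplicity of $c+n$ does not depend on $n$.

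For $t<c$ we have
\[
\iI(\fb^t)\supset\iI(f^t)=\iI(\fc^{qt})\supset\iI\big((u_1\cdots u_d)^{qt}\big)=R .
\]
Hence $f^n\in\iI(\fb^{c+n-\varepsilon})$. The function $w_{f^n,c+n}$ vanishes at the $\fn$-adic valuation, so $f^n\notin\iI(\fb^{c+n})$. For $n=0$ the jump is a cyclic module killed by $\fn$, and so has length one. Thus the jump at $c+n$ is spanned by $f^n$ for every $n$.

\emph{Step 2: the multiplicities of $\fa$.}
For ideals in disjoint sets of variables, Musta\c t\u a's formula \cite{Mus} states that $\iI((\fb+\fb')^t)=\sum_{s+s'=t}\iI(\fb^s)\,\iI(\fb'^{\,s'})$. With $\fb'=(z_1,\dots,z_j)$ it gives
\[
\iI(\fa^t)=\bigoplus_{\beta\in\NN^j}\iI(\fb^{\,t-j-|\beta|})\,z^\beta ,
\]
where $\iI(\fb^s)=R$ for $s\le0$. So the elements $f^{n-j-|\beta|}z^\beta$ with $|\beta|\le n-j$ form a basis of $\cG(c+n)$. There are $\binom nj$ of them.

\emph{Step 3: the contributing sets.}
Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a primitive vector of positive integers with $|\alpha|\le(d+1)\min_i\alpha_i$. Let $v_\alpha$ be the monomial valuation with $v_\alpha(u_i)=\alpha_i$ and $v_\alpha(z_l)=q|\alpha|$. Then
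\[
v_\alpha(f)=v_\alpha(\fa)=q|\alpha|,\qquad A(v_\alpha)=(1+jq)|\alpha| .
\]
Every non-zero linear combination $g$ of the basis elements has $v_\alpha(g)=(n-j)q|\alpha|$, because they involve distinct monomials in $z$. Thus $w_{g,c+n}(v_\alpha)=0$. This remains true after adding an element of $\iI(\fa^{c+n})$ to $g$.

It follows that a set contributing $c+n$ contains every $v_\alpha$. The vectors $\alpha$ represent all rational rays in a cone of dimension $d$. On a simplex of dimension $e$, the map $v\mapsto(v(u_1),\dots,v(u_d))$ is piecewise linear in the weights. Its image therefore lies in finitely many linear subspaces of dimension at most $e+1$. So finitely many simplices can contain all the $v_\alpha$ only if one of them has dimension at least $d-1=h-1-j$.
\end{proof}

\section{Normal Varieties without a Boundary}\label{noboundary}

Let $X$ be any normal affine variety. De Fernex and Hacon \cite{dFH} show that, as $\Delta$ ranges over the effective $\QQ$-divisors with $K_X+\Delta$ $\QQ$-Cartier, the ideals $\iI(X,\Delta,\fa^t)$ have a largest member. In this section $\iI(t)$ denotes that ideal. Its jumping numbers can accumulate \cite{HU}. Still, \eqref{mx} makes sense: the length there is finite and can only decrease as $\varepsilon\to0$, so it stabilizes.

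It is natural to hope that Theorem~\ref{poly} holds for these ideals. This is false, and in a fixed dimension the failure can persist for arbitrarily long.

\begin{thm}\label{counter}
For every integer $r\ge1$ there are a normal fourfold $X$ with an isolated singularity $x$, and an ideal $\fa$ with two generators, such that
\[
m_x(\tfrac12+n)=2n+6r+2+\max(0,\,n-r-1)\qquad\text{for all }n\in\NN .
\]
\end{thm}

We use a cone, as in Urbinati's examples \cite{Urb}. Its base is built from a non-split extension of nef line bundles. Such extensions are the standard source of nef line bundles for which Koll\'ar's theorems fail; compare the examples in \cite{Fuj2}.

\begin{proof}
\emph{Step 1: the construction.}
Let $C$ be a smooth projective curve of genus two, and let $\alpha_0,\alpha_1$ be a basis of $H^1(C,\cO_C)$. Let $B=C\times\PP^1$. Let $L$ be the pull-back of the class of a point of $\PP^1$, and let $z_0,z_1$ be homogeneous coordinates on $\PP^1$. We omit pull-backs from the notation. Put $e=2r+1$. The class $\alpha_0z_0^e+\alpha_1z_1^e\in H^1(B,\cO_B(eL))$ defines an extension
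\begin{equation}\label{ext}
0\to\cO_B(eL)\to\cE\to\cO_B\to0 .
\end{equation}
Let $W=\PP(\cE)$ be the threefold of rank one quotients, with tautological class $\xi$. Then $\xi$ is nef, and $\xi^3=c_1(\cE)^2-c_2(\cE)=0$.

The class $Q=K_C+(e-2)L$ is ample on $B$, and $K_W=-2\xi+Q$. The class $H=\xi+2Q$ is ample on $W$. For every $s$ we have
\begin{equation}\label{threshold}
sH-K_W=(s-\tfrac12)H+\tfrac52\xi .
\end{equation}
This class is ample for $s>\frac12$. Since $H\cdot\xi^2=4e$, its intersection with $\xi^2$ is negative for $s<\frac12$.

Let $D_1\sim\xi-eL$ be the section of $W\to B$ given by \eqref{ext}. Let $D_2$ be the pull-back of a general member of the free linear system $|Q+rL|$ on $B$. Then $D=D_1+2D_2$ has simple normal crossing support, and $D\sim H-L$. With $\sigma$ a section defining $D$, put
\[
X=\Spec\bigoplus_{d\ge0}H^0(W,dH),\qquad \fa=(\sigma z_0,\sigma z_1),
\]
and let $x$ be the vertex. The total space $p\colon Y\to W$ of $\cO_W(-H)$ resolves $X$. Its zero section $E$ satisfies
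\[
E\sim-p^*H,\qquad K_Y+E\sim p^*K_W,\qquad \fa\cO_Y=\cO_Y(-E-p^*D).
\]

\emph{Step 2: the multiplier ideals.} We claim that
\begin{equation}\label{cone}
\iI(t)=\bigoplus_{d>t+1/2}H^0(W,\,dH-\fl{tD}).
\end{equation}
Let $\Delta$ be effective with $K_X+\Delta$ $\QQ$-Cartier. Write $\Delta_Y=\Delta'+(1+s)E$, where $\Delta'$ is the strict transform. Restricting $K_Y+\Delta_Y$ to $E$ gives $\Delta'|_E\equiv sH-K_W$. As $\Delta'|_E$ is effective and $\xi$ is nef, \eqref{threshold} forces $s\ge\frac12$. A function in $\iI(X,\Delta,\fa^t)$ vanishes along $p^*\fl{tD}$ and has order greater than $t+s$ along $E$. This proves the inclusion $\subset$.

Conversely, let $s>\frac12$ be rational. Choose a general $\Gamma\in|N(sH-K_W)|$, with $N$ large and divisible, and let $\Delta$ be the image of $\frac1Np^*\Gamma$ in $X$. We have $K_Y+\frac1Np^*\Gamma+(1+s)E\sim_\QQ0$. So $(X,\Delta)$ is a pair with log resolution $Y$, and
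\[
\iI(X,\Delta,\fa^t)=\bigoplus_{d>t+s}H^0(W,dH-\fl{tD}).
\]
Letting $s$ tend to $\frac12$ proves \eqref{cone}.

\emph{Step 3: the multiplicities.}
Let $t=n+\frac12$. An element of $\iI(t-\varepsilon)$ lies in $\iI(t)$ away from $x$ exactly when it vanishes along $p^*\fl{tD}$, and $\fl{tD}=nD+D_2$. By \eqref{cone},
\[
m_x(t)=h^0\big(W,\,(n+1)H-nD-D_2\big)=h^0\big(B,\,\cE(K_C+(n+r-1)L)\big).
\]
Twist \eqref{ext} by $K_C$ and push it forward to $\PP^1$. The connecting map
\[
H^0(C,K_C)\otimes\cO_{\PP^1}\to H^1(C,K_C)\otimes\cO_{\PP^1}(e)
\]
is $(z_0^e,z_1^e)$ in the basis dual to $\alpha_0,\alpha_1$. Its kernel is $\cO_{\PP^1}(-e)$. The direct image of $\cE(K_C)$ is thus an extension of $\cO_{\PP^1}(-e)$ by $\cO_{\PP^1}(e)^{\oplus2}$, and such an extension splits. After twisting by $n+r-1$, the space of sections has dimension $2(n+3r+1)+\max(0,n-r-1)$.
\end{proof}

We do not know whether there is such an example in dimension three. In any example, $x$ cannot be the generic point of a component of $Z$. That case, which is raised as a question in \cite[Section 3.1]{AN}, follows from Theorem~\ref{poly}.

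\begin{Pn}
If $X$ is normal and $x$ is the generic point of a component of $Z$, then $m_x(c+n)$ is a polynomial function of $n\in\NN$ of degree less than $h$.
\end{Pn}

\begin{proof}
Fix $N>h$, and choose one $\varepsilon\in(0,c)$ that computes $m_x(c+n)$ for all $n\le N$. For any finite set of exponents $t$, a single $\Delta$ satisfies $\iI(t)=\iI(X,\Delta,\fa^t)$: one takes an $m$-compatible boundary with $m$ sufficiently divisible \cite[Sections 4 and 5]{dFH}. Choose such a $\Delta$ for the exponents $c+n$ and $c+n-\varepsilon$ with $n\le N$. All the quotients of multiplier ideals have finite length at $x$. So, for $n\le N$, the number $m_x(c+n)$ is the sum of the multiplicities of $t+n$ for the pair $(X,\Delta)$, over the finitely many $t\in(c-\varepsilon,c]$ with $E^t\ne0$. By Theorem~\ref{poly}, it agrees on $\{0,\dots,N\}$ with a polynomial of degree less than $h$. Since $N$ is arbitrary, the result follows.
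\end{proof}

\end{document}
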